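\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Qp}{\overline{\Q}_p}
\newcommand{\Zp}{\overline{\Z}_p}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathscr H}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fu}{\mathfrak u}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\tr}{tr}
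\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{Weight bounds for crystalline representations modulo $p^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiming, Rustom and Wiese asked whether the reductions modulo $p^m$ of the 2-dimensional crystalline representations of $G_{\Q_p}$ all come from bounded weight. For $p$ odd, we prove that this holds for the crystalline members of any affinoid family of Galois representations, with no restriction on their weights, slopes or coefficient fields. In particular it holds for all lifts of a given residual representation over coefficient fields of bounded ramification index. Our bound depends on the family, so the fully uniform question is not settled here. The proof rests on a rigidity property of the $p$-adic differential equation attached to a limit of crystalline representations.
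\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be an odd prime and $G$ the absolute Galois group of $\Q_p$. Every representation $G\to\GL_2(\Fp)$ has a crystalline lift whose Hodge--Tate weights are bounded in terms of $p$. This is the local fact behind the weight part of Serre's conjecture. In their study of eigenforms modulo prime powers, Kiming, Rustom and Wiese proposed an analogue modulo $p^m$: the reductions modulo $p^m$ of the 2-dimensional crystalline representations of $G$ should all be obtained in bounded weight \cite[Introduction]{KRW}. Their aim was to derive weight bounds for modular forms from information at $p$ alone, independently of the level.

Over a fixed finite extension of $\Q_p$ there is nothing to prove, because there are only finitely many representations modulo $p^m$. The difficulty is that the coefficient field varies with the weight. As soon as the residue field may grow, a single residual representation has infinitely many crystalline deformations modulo $p^2$. Nor do these lie on a bounded number of components: for many residual representations, Bao, Bergdall and Levin \cite{BBL} show that the number of components of the crystalline deformation space grows linearly with the weight.

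The earlier results that we know of restrict the slope, that is, the valuation of the trace of Frobenius. Berger, Li and Zhu \cite{BLZ} treat slopes that are large compared with the weight. The local constancy theorem of Berger \cite{Ber12}, extended to prime powers by Torti \cite{Tor}, allows one to change the weight by an amount that depends on the slope. Chitrao, Ghate and Yasuda \cite{CGY} study particular sequences of growing weight that converge to semistable representations. On the global side, a weight bound is proved in \cite[Theorem 2]{KRW} by an argument of Calegari based on \cite{CE} (see also \cite{Pan}). That bound is allowed to depend on the level, and the form it produces is an eigenform only modulo $p^m$.

Our main result puts no condition on the slope and produces a representation in characteristic zero.

\begin{ithm}[cf. Section \ref{secmain}]\label{main}
Let $U$ be a reduced affinoid space over $\Q_p$, let $\rho_U\colon G\to\GL_2(\cO(U)^\circ)$ be a continuous representation, and let $m\ge1$. There is an integer $h$ with the following property. For every $x\in U(\Qp)$ such that $\rho_x$ is crystalline, there is a crystalline representation $\rho'\colon G\to\GL_2(\Zp)$ with Hodge--Tate weights in $[0,h]$ and $\rho'\equiv\rho_x\pmod{p^m}$.
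\end{ithm}

We do not require $\rho'$ to be a member of the family. The ring $\Zp/p$ is an $\Fp$-algebra, so a lift of $\bar\rho\colon G\to\GL_2(\Fp)$ is always congruent to $\bar\rho$ modulo $p^c$ for some rational $c\in(0,1]$. For a given $c$, these lifts are the points of an affinoid in the framed deformation space of $\bar\rho$. We obtain the following.

\begin{icor}\label{maincor}
For every $\bar\rho$, $c$ and $m$ there is an $h$ such that every crystalline $\rho\colon G\to\GL_2(\Zp)$ with $\rho\equiv\bar\rho\pmod{p^c}$ is congruent modulo $p^m$ to a crystalline representation with weights in $[0,h]$. In particular, a single $h=h(\bar\rho,e,m)$ works for all crystalline lifts of $\bar\rho$ over all coefficient fields of ramification index at most $e$.
\end{icor}

For the local representations attached to eigenforms of level prime to $p$, this bound involves neither the level nor the residue degree of the Hecke field. It falls short of the strongest reading of the question in \cite{KRW}: we do not prove that $h$ can be chosen independently of $\bar\rho$ and $c$. The proof is by compactness, and gives no explicit value of $h$.

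We outline the argument. Up to twist, the irreducible 2-dimensional representations of $G$ with a given residual trace form a threefold $\fX$, in which the crystalline representations of given weights form a curve. A sequence of counterexamples has a limit in the sense of Berkovich. If the limit is reducible we approximate it by ordinary representations. Otherwise it lies in the closure of the union of the crystalline curves in $\fX$, and we show that this closure still behaves like a curve. Call a Berkovich point \emph{thick} if some complete extension of its residue field has two bounded derivations that are independent on analytic functions. The Gauss point of a 2-dimensional disc is an example.

\begin{ithm}[cf. Theorem \ref{rigid}]\label{introrigid}
The closure of the union of the crystalline curves in $\fX$ contains no thick point.
\end{ithm}

Given this, an argument in the style of Rouch\'e's theorem shows that one crystalline curve passes close to infinitely many of the counterexamples, which is absurd.

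To prove Theorem \ref{introrigid} we use Berger's connection on the $(\varphi,\Gamma)$-module \cite{Ber02}. At a limit of crystalline points it satisfies the Robba condition on the annuli between consecutive circles of $p$-power roots of unity. Its exponents, in the sense of Christol--Mebkhout and Dwork \cite{CM,Dwo}, lie in $\Z_p$ and are therefore killed by derivations. Modulo $\Gamma$, a fundamental domain for $\varphi$ has the cohomology of a sphere with three holes. We then carry out the count that expresses the rigidity of rank 2 connections with three singular points (compare \cite{Katz}), and find room for only one derivation. The exponents may be Liouville numbers, in which case the $p$-adic Fuchs theorem does not apply. We replace it by a normal form that holds up to a superexponentially small error.

Section \ref{secberk} contains the argument on Berkovich spaces. Sections \ref{secps} and \ref{secphi} collect what we need on pseudorepresentations and $(\varphi,\Gamma)$-modules. The normal form is constructed in Section \ref{secexp}. Theorems \ref{introrigid} and \ref{main} are proved in Sections \ref{secrig} and \ref{secmain}.

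\subsection*{Notation and conventions}
Representations are continuous and $|p|=p^{-1}$. The cyclotomic character $\chi$ has Hodge--Tate weight $1$, and $\langle\chi\rangle$ is its projection to $1+p\Z_p$. We regard characters of $G$ as characters of $\Q_p^\times$, so that $\chi(p)=1$ and $\chi$ is the identity on $\Z_p^\times$. Analytic spaces are Berkovich spaces, and $\cH(y)$ is the completed residue field at $y$. The letter $E$ denotes a finite extension of $\Q_p$, and $C$ denotes a constant that may change from line to line.

\section{Limits of curves in Berkovich spaces}\label{secberk}

Fix a non-principal ultrafilter $\fu$ on $\N$. Limits in $i$ are taken along $\fu$, and ``for most $i$'' means for all $i$ in some member of $\fu$. Let $\Omega$ be the ring of bounded sequences in $\Qp$ modulo those with limit $0$. With $|(a_i)|=\lim|a_i|$, it is a complete algebraically closed extension of $\C_p$. A sequence $(x_i)$ of $\Qp$-points of an affinoid defines an $\Omega$-point $x_\infty$, whose underlying Berkovich point is $\lim x_i$.

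\begin{lemma}\label{lift}
Let $Y\to B$ be a finite flat morphism of $E$-affinoids and $(w_i)$ a sequence in $B(\Qp)$. Every $y\in Y(\Omega)$ above $w_\infty$ is defined by a sequence in $Y(\Qp)$.
\end{lemma}

\begin{proof}
List the points above $w_i$, with multiplicities, as $y_{i,1},\dots,y_{i,d}$. For $f\in\cO(Y)$, the characteristic polynomial of $f$ over $\cO(B)$ specializes at $w_\infty$ to $\prod_l(T-f(y_{\infty,l}))$. Hence $f(y)=f(y_{\infty,l})$ for some $l$. As $\cO(Y)$ is not a finite union of proper $E$-subspaces, one $l$ works for all $f$.
\end{proof}

\begin{defin}
A point $y$ of an $E$-analytic space is \emph{thick} if there are a complete extension $H$ of $\cH(y)$, bounded derivations $\partial_1,\partial_2\colon H\to H$, and analytic functions $f_1,f_2$ near $y$ such that $\det(\partial_k(f_l(y)))\ne0$.
\end{defin}

A bounded derivation kills $\Q_p$, and extends to a bounded derivation of any finite extension.

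\begin{lemma}\label{deriv}
Let $L$ be a complete extension of $\Q_p$ and $y$ a point of the affine line over $L$, with coordinate $T$.
\begin{enumerate}
\item If $y$ is not of type 1, then $d/dT$ extends to a bounded $L$-linear derivation of $\cH(y)$.
\item If $y$ is of type 2 or 3, then every bounded derivation of $L$ extends to a bounded derivation of a finite extension of $\cH(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), lift $y$ to the completion of $\overline L$ and put $r=\inf_{b\in\overline L}|T-b|_y>0$. Factoring a polynomial $P$ gives $|P'|_y\le r^{-1}|P|_y$, and the same bound follows for rational functions. In (ii), $y$ lifts to a Gauss norm with center in some finite extension $L(b)$. We differentiate the coefficients of polynomials in $T-b$.
\end{proof}

In the next statement distances are measured with the maximum norm on the ambient polydisc.

\begin{prop}\label{rouche}
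Let $\fX$ be Zariski open in a closed analytic subspace of an open unit polydisc over $E$. Let $Z_i\subset\fX$ be reduced closed analytic subspaces of pure dimension 1, and let $x_i\in Z_i(\Qp)$ have a limit $x\in\fX$. Put
\[ \cC=\bigcap_{P\in\fu}\overline{\textstyle\bigcup_{i\in P}Z_i}. \]
Assume that no point of $\cC$ is thick. Assume also that, in the interior of an affinoid neighborhood $U_0$ of $x$, the set $\cC$ is contained in a closed analytic subspace $S\subset U_0$ of dimension at most 2. Then, for every $\epsilon>0$ and for most $j$, there is a sequence $x'_i\in Z_j(\Qp)$ with $\lim_i|x_i-x_i'|\le\epsilon$.
\end{prop}

\begin{proof}
Choose a finite morphism $\pi=(z_1,z_2)$ from $S$ to the closed bidisc, and extend $z_1,z_2$ to $U_0$. We can view $\pi(x)$ as a point of the line over $\cH(z_1(x))$, or of the line over $\cH(z_2(x))$. If it were of type 1 in neither, Lemma \ref{deriv}(i) would show that $x\in\cC$ is thick. So we may assume that $\cH(x)$ embeds in the completed algebraic closure of $\cH(\eta)$, where $z=z_1$ and $\eta=z(x)$.

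If $\eta$ is of type 1, then $x_\infty$ has coordinates in $\C_p$. The $x_i$ then converge to it for the metric, and we take $x'_i=x_j$. Assume from now on that $\eta$ is not of type 1.

We work in the interior of $U_0$, and put $K=\cC\cap z^{-1}(\eta)$. For $y\in K$, the point $\pi(y)$ is not of type 2 or 3 over $\cH(\eta)$. Otherwise Lemma \ref{deriv} would provide both an extension of $d/dz_1$ and the derivation $d/dz_2$, and $y$ would be thick. Now $\pi(x)$ has a basis of neighborhoods in the line over $\cH(\eta)$ whose boundaries consist of points of type 2 or 3. Since $\pi$ is finite, it follows that $x$ has a basis of compact open neighborhoods in $K$. Hence $x$ has arbitrarily small relatively compact open neighborhoods $N$ in $\fX$ with $\partial N\cap K=\varnothing$.

Fix such an $N$. The compact set $z(\partial N\cap\cC)$ does not contain $\eta$. Choose a connected open neighborhood $B$ of $\eta$ in $\A^1_E$ whose closure is disjoint from it. The compact set $\partial N\cap z^{-1}(\overline B)$ does not meet $\cC$, so for most $j$ it does not meet $Z_j$. Thus, for most $j$, the curve
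\[ Y_j=Z_j\cap N\cap z^{-1}(B) \]
contains $x_j$, and $z\colon Y_j\to B$ is topologically proper. As $Y_j$ has no boundary, this morphism is proper. Its fibers are proper and contained in affinoids, so it is finite. It is flat because $Y_j$ is reduced of pure dimension 1 and $B$ is a smooth curve. Therefore it is surjective, and there is a point $y_j\in Y_j$ above $\eta$.

The point $x_\infty$ embeds $\cH(\eta)$ in $\Omega$. Let $L\subset\Omega$ be the completed algebraic closure of the image, so that $x_\infty$ is an $L$-point of the fiber $z^{-1}(\eta)$. This fiber is the quotient of its base change to $L$ by the Galois group \cite[Corollary 1.3.6]{Berk}. The open ball of radius $\epsilon$ around $x_\infty$ therefore maps onto a neighborhood of $x$ in the fiber. Take $N$ so small that $N\cap z^{-1}(\eta)$ lies in this neighborhood. Since $\cH(y_j)$ is finite over $\cH(\eta)$, the point $y_j$ lifts to an $L$-point of $Y_j$ above $z(x_\infty)$, at distance less than $\epsilon$ from $x_\infty$. We conclude by applying Lemma \ref{lift} over an affinoid neighborhood of $\eta$, with $w_i=z(x_i)$.
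\end{proof}

\section{Crystalline curves in the space of pseudorepresentations}\label{secps}

Fix a 2-dimensional pseudorepresentation of $G$ over the residue field of $E$, and let $\psi$ be the Teichm\"uller lift of its determinant. Its deformations with determinant $\psi$ are parameterized by a quotient of a power series ring over $\cO_E$. We denote by $\fX$ the absolutely irreducible locus in the generic fiber of this ring. It is a space of the kind considered in Proposition \ref{rouche}, and the function $\tr(g)$ on it is 1-Lipschitz for every $g\in G$.

We recall some facts from \cite[Sections 3 and 4]{Che}. The universal pseudorepresentation on $\fX$ comes from a representation with values in an Azumaya algebra. Every point of $\fX$ therefore has an affinoid neighborhood with a finite \'etale cover that carries a representation $V$ of rank 2: it suffices to adjoin an eigenvalue of an element with distinct eigenvalues. We call such a cover a \emph{chart}. At a classical point $y$, the completed local ring of a chart is the universal deformation ring of $V_y$ with fixed determinant.

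Comparing determinants shows that $V_y\not\cong V_y(1)$. Tate's theorems then give
\begin{equation}\label{dims}
\dim H^i(G,\ad^0V_y)=0,\ 3,\ 0\qquad\text{for } i=0,\ 1,\ 2.
\end{equation}
So $\fX$ is smooth of dimension 3, and on a chart the Kodaira--Spencer map identifies the tangent module with $H^1(G,\ad^0V)$.

\begin{defin}
For integers $a<b$, the \emph{crystalline curve} $Z_{a,b}\subset\fX$ is the reduced subspace whose classical points are those $y$ for which $V_y\otimes\langle\chi\rangle^{(a+b)/2}$ is crystalline with weights $a,b$.
\end{defin}

By \cite[Th\'eor\`eme B]{BC} and \cite[Theorems 2.5.5 and 3.3.8]{Kis}, $Z_{a,b}$ is Zariski closed and of pure dimension 1. The discriminant $\sigma$ of the Sen polynomial is an analytic function on $\fX$, equal to $(b-a)^2$ on $Z_{a,b}$.

The following standard argument turns congruences of traces into congruences of lattices. We give $\Qp[G]$ the maximum norm on coefficients.

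\begin{lemma}\label{traces}
For every $R\ge1$ there is a constant $C$ with the following property. Let $\rho\colon G\to\GL_2(\Zp)$ be such that the matrix units are the images of elements $e_{kl}\in\Qp[G]$ of norm at most $R$. If $\rho'\colon G\to\GL_2(\Qp)$ satisfies $|\tr\rho'-\tr\rho|\le\epsilon<1/C$ on $G$, then a conjugate of $\rho'$ satisfies $|\rho'-\rho|\le C\epsilon$ on $G$.
\end{lemma}

\begin{proof}
The eigenvalues $\mu_1,\mu_2$ of $\rho'(e_{11})$ are $1+O(\epsilon)$ and $O(\epsilon)$. Put
\[ f_{11}=\frac{e_{11}-\mu_2}{\mu_1-\mu_2},\quad f_{22}=1-f_{11},\quad f_{12}=f_{11}e_{12}f_{22},\quad f_{21}=u^{-1}f_{22}e_{21}f_{11}, \]
where $u=\tr\rho'(f_{12}e_{21})=1+O(\epsilon)$. The $\rho'(f_{kl})$ form a system of matrix units. In the corresponding basis,
\[ \rho'(g)_{kl}=\tr\rho'(gf_{lk})=\tr\rho(gf_{lk})+O(\epsilon)=\rho(g)_{kl}+O(\epsilon).\qedhere \]
\end{proof}

\section{Connections on $(\varphi,\Gamma)$-modules}\label{secphi}

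For an interval $I\subset(0,1)$ and a Banach $\Q_p$-algebra $B$, let $\cO_B(I)$ be the ring of analytic functions on the annulus $|X|\in I$ over $B$. Endpoints are taken in $p^\Q$. As usual $\varphi(X)=(1+X)^p-1$, and $\Gamma\cong\Z_p^\times$ acts by $\gamma(X)=(1+X)^{\chi(\gamma)}-1$. The zeros of $t=\log(1+X)$ lie at $0$ and on the circles of radii $r_n=|\zeta_{p^n}-1|$.

Let $V$ be a representation of $G$ on a projective module of rank 2 over a reduced affinoid algebra $B$. By \cite{BC,KL} (see \cite[Section 2.2]{KPX}), there is an associated $(\varphi,\Gamma)$-module $D$ over $\cO_B([r,1))$ for some $r<1$. Its formation is exact, and is compatible with tensor products and base change. Write $D(I)$ for its sections over $I$.

The derivative $\nabla$ of the action of $\Gamma$ lies over the derivation $t(1+X)\,d/dX$. It acts on the fiber at a zero of $t$ as the Sen operator. For $I$ compact and $\gamma\neq1$ close to $1$ we have $\gamma=\exp(\log\chi(\gamma)\nabla)$ on $D(I)$, so that
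\begin{equation}\label{gammanabla}
\gamma-1=u_\gamma\nabla,\qquad u_\gamma\text{ an invertible power series in }\nabla.
\end{equation}

Fix a large $n$ and a compact interval $I\subset(r_{n-1},r_n)$ of positive length. Over $I$ the function $t$ is invertible. Rescaling $\nabla$ then gives an operator $\theta$ on $D(I)$ lying over $X\,d/dX$.

\subsection{The Robba condition}
A differential module on $I$ over a complete field satisfies the \emph{Robba condition} if, for every $r\in I$, its horizontal sections converge on the open generic disc of radius $r$. In a given basis let $G_j$ be the matrix of $\binom\theta j$. In rank 2, the theorem of Dwork and Robba \cite{DR}, \cite[Section IV.3]{DGS} says that the Robba condition is equivalent to
\begin{equation}\label{DR}
|G_j|_r\le j\max(1,|G_1|_r)\qquad\text{for all } j\ge1\text{ and } r\in I.
\end{equation}

\begin{lemma}\label{robba}\mbox{}
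\begin{enumerate}
\item If $V_y$ is crystalline, then $D_y(I)$ has a $\Gamma$-invariant basis.
\item The module $D_y(I)$ satisfies the Robba condition at every $y$ in the closure of the set of classical points where $V$ is the twist of a crystalline representation by some $\langle\chi\rangle^\alpha$, $\alpha\in\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Th\'eor\`eme 3.6 and Proposition 3.7]{Ber02}, $D_\cris(V_y)$ is contained in $t^{-k}D_y([r',1))$ for some $k$ and $r'$, and spans it generically. The usual left inverse of $\varphi$ maps $t^{-k}D_y([s^{1/p},1))$ to $t^{-k}D_y([s,1))$ for every $s\ge r$. Since $\varphi$ is bijective on $D_\cris(V_y)$, we can take $r'=r$. The determinant of a basis of $D_\cris(V_y)$ is horizontal and nonzero, so it has no zero over $I$. This proves (i).

Over $I$ the function $t$ is a monomial times a unit $u$ with $|u-1|<1$. The connection $\alpha\,dt/t$ is therefore equivalent to $\alpha'\,dX/X$ with $\alpha'\in\Z_p$, which satisfies the Robba condition. This gives (ii) at the classical points in question. A basis of $D_y(I)$ at any Berkovich point can be approximated by a basis over a neighborhood of $y$. On that neighborhood \eqref{DR} is a closed condition.
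\end{proof}

\begin{lemma}\label{chars}
Let $(x_i)$ be a sequence of crystalline points, and suppose that $V_{x_\infty}$ contains a character $\mu\colon G\to\Omega^\times$. Then $\mu(1+p)=(1+p)^\alpha$ for some $\alpha\in\Z_p$.
\end{lemma}

\begin{proof}
Let $\chi(\gamma)=1+p$ and consider the Taylor series
\[ \mathcal T=\sum_{j\ge0}\Bigl(\frac{\gamma(X)}{X}-1\Bigr)^j\binom\theta j. \]
Choose a basis of $D(I)$ near $\lim x_i$. By \eqref{DR} the series converges uniformly at the $x_i$ and at $x_\infty$. It is $\gamma$-semilinear and fixes horizontal sections. By Lemma \ref{robba}(i) we have $\mathcal T=\gamma$ at each $x_i$, hence also at $x_\infty$.

Exactness of the functor $D$, applied over the space of $G$-stable lines in $V$, shows that $D_{x_\infty}$ has a nonzero section $e$ on which $\Gamma$ acts by $\mu$. Then $\nabla e=\alpha e$. Here $\alpha$ is a root of the Sen polynomial at $x_\infty$, so it is a limit of integers. We have $\mathcal Te=(1+p)^\alpha e$. Indeed, for a rank 1 connection with $\alpha\in\Z$ this holds because $t^{-\alpha}e$ is horizontal, and both sides are continuous in $\alpha\in\Z_p$.
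\end{proof}

\subsection{Cohomology on a fundamental domain}
From now on $\gamma$ is a topological generator of $\Gamma$, and $M=\ad^0D$. For $J=[r_-,r_+]\subset I$ put $F_J=[r_-,r_+^{1/p}]$. Let $K_J$ be the total complex obtained by letting $\gamma-1$ act on
\[ M(F_J)\xrightarrow{\ \varphi-1\ }M(J^{1/p}). \]
For $n$ large, $K_J$ computes $R\Gamma(G,\ad^0V)$, compatibly with shrinking $J$ and with extension classes. This complex is perfect and its formation commutes with base change. We refer to \cite[Sections 2.3, 3.1, 4.4 and 5.2]{KPX}, and to \cite{Bel} for the use of closed annuli.

\begin{lemma}\label{split}
Suppose that $B$ is the algebra of a chart of $\fX$. As a complex of Banach $B$-modules, $K_J$ is the direct sum of a contractible complex and the rank 3 projective module $H^1(G,\ad^0V)$ placed in degree 1.
\end{lemma}

\begin{proof}
The cohomology is as stated by \eqref{dims}. The terms of $K_J$ are direct summands of orthonormalizable Banach modules, so the surjection $K_J^1\to K_J^2$ has a continuous section. The map from the cocycles onto the finite projective module $H^1$ also splits. The open mapping theorem identifies $K_J^0$ with its kernel.
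\end{proof}

\section{A normal form for arbitrary exponents}\label{secexp}

Let $H$ be a complete extension of $\Q_p$. Given a non-principal ultrafilter on $\N$, unrelated to $\fu$, call a sequence $(v_\nu)$ in a Banach $H$-space $W$ \emph{moderate} if $\lim\|v_\nu\|^{1/\nu}<\infty$, and \emph{negligible} if this limit is $0$.

\begin{defin}
A \emph{scale} is one of the following functors $W\mapsto W^\natural$ on Banach $H$-spaces. The \emph{exact} scale is the identity. An \emph{asymptotic} scale sends $W$ to the space of moderate sequences modulo negligible ones.
\end{defin}

In both cases $\kappa=H^\natural$ is a field containing $H$. For a radius $r$, let $\cA_r$ be the direct limit of the rings $\cO_H(J)^\natural$ over the compact intervals $J$ that contain $r$ in their interior. A bounded derivation of $H$ acts on $\kappa$ and on $\cA_r$.

\begin{defin}\label{adm}
A matrix $\Lambda\in M_2(\kappa)$ is \emph{admissible} in the following two cases.
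\begin{enumerate}
\item The scale is exact, and $\Lambda\in M_2(\Z_p)$ has a single eigenvalue.
\item The scale is asymptotic, and $\Lambda$ is represented by matrices $\diag(\alpha_{1,\nu},\alpha_{2,\nu})\in M_2(\Z_p)$ such that $|\alpha_{1,\nu}-\alpha_{2,\nu}+j|\ge C^{-\nu}$ for all integers $j\in[-\nu^2,\nu^2]$.
\end{enumerate}
\end{defin}

If $\Lambda$ is admissible then so is $p\Lambda$, and $\Lambda$ is killed by every bounded derivation of $H$. Moreover the binomial series $u^\Lambda$ converges for every function $u$ with $|u-1|<1$.

\begin{lemma}\label{const}
If $\Lambda$ is admissible, the inclusion $M_2(\kappa)\subset M_2(\cA_r)$ identifies the kernel and cokernel of $\ad\Lambda$ with those of $X\,d/dX+\ad\Lambda$.
\end{lemma}

\begin{proof}
The operator acts on the coefficient of $X^j$ by $j+\ad\Lambda$, and we must invert it on series without constant term. In the exact case the inverse of $j+\ad\Lambda$ grows polynomially in $j$, which is harmless after shrinking the annulus. In the asymptotic case, the terms of a moderate sequence with $j\notin[-\nu^2,\nu^2]$ are negligible on any smaller annulus. On the remaining terms the inverse has norm at most $C^\nu$.
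\end{proof}

\begin{prop}\label{normal}
Let $D$ be a differential module of rank 2 over $\cO_H(I)$ that satisfies the Robba condition, and let $r$ be an interior point of $I$. For a suitable scale, $D\otimes\cA_r$ has a basis in which the matrix of $\theta$ is admissible.
\end{prop}

\begin{proof}
Fix a basis of $D$. Each $\zeta\in\mu_{p^\infty}$ acts by $\zeta^*=\sum_j(\zeta-1)^j\binom\theta j$, semilinearly over $X\mapsto\zeta X$. We use two results of Christol--Mebkhout and Dwork \cite{CM,Dwo}, in the form of \cite[Theorems 13.5.5 and 13.6.1]{Ked}. Throughout the proof we shrink $I$ around $r$ finitely many times.
\begin{itemize}
\item There are $a_1,a_2\in\Z_p$ and, for every $\nu\ge1$, elements $e_{1,\nu},e_{2,\nu}\in D$ of norm at most $C^\nu$ with the following properties. We have $\zeta^*e_{l,\nu}=\zeta^{a_l}e_{l,\nu}$ for $\zeta\in\mu_{p^\nu}$, and their determinant $f_\nu$ has norm at least 1 on every circle of radius in $I$.
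\item If $s=a_1-a_2$ is an integer, then $\theta$ has a constant matrix in some basis. Its eigenvalues lie in $\Z_p$ and differ by an integer.
\end{itemize}
If $s\in\Z$ we take the exact scale. We put the constant matrix in Jordan form and, if its eigenvalues are distinct, multiply one basis vector by a power of $X$.

Suppose that $s\notin\Z$. Let $s_\nu$ be the representative of $s$ modulo $p^\nu$ in $(-p^\nu/2,p^\nu/2)$. There are infinitely many $\nu$ with $s_\nu\ne s_{\nu-1}$. For such a $\nu$,
\begin{equation}\label{far}
\text{no integer in }(-p^{\nu-1}/2,\,p^{\nu-1}/2)\text{ is congruent to }s\text{ modulo }p^\nu.
\end{equation}
We restrict to these $\nu$ and take an asymptotic scale supported on them.

The logarithm of the norm of $f_\nu$ is a convex function of the logarithm of the radius, with values in $[0,C\nu]$. So $f_\nu$ has $O(\nu)$ zeros on a smaller annulus. Its zero set is stable under $\mu_{p^\nu}$, hence is empty for large $\nu$. Thus $e_{1,\nu},e_{2,\nu}$ is a basis, and the change of basis and its inverse are moderate.

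Let $N_\nu$ be the matrix of $\theta$ in this basis. It is moderate. Since $\theta$ commutes with $\zeta^*$, the diagonal entries of $N_\nu$ only involve powers $X^j$ with $j\equiv0\pmod{p^\nu}$. The other two entries only involve $j\equiv\pm s\pmod{p^\nu}$. By \eqref{far}, on a smaller annulus we have
\[ N_\nu=\diag(\alpha_{1,\nu},\alpha_{2,\nu})+O(C^\nu\vartheta^{p^\nu}) \]
with $\alpha_{l,\nu}\in H$ and $\vartheta<1$. The error is negligible.

We claim that the distance $\delta_\nu$ from $\alpha_{l,\nu}$ to $a_l+p^\nu\Z_p$ is negligible. Suppose that $\delta_\nu>0$. Let $f\colon\Z_p\to H$ be equal to $(z-\alpha_{l,\nu})^{-1}$ on $a_l+p^\nu\Z_p$ and to $0$ elsewhere. Let $k\ge\nu$ be minimal with $p^{-k}<\delta_\nu$. Then $f$ is analytic and bounded by $\delta_\nu^{-1}$ on discs of radius $p^{-k}$. By Amice's theorem \cite{Ami}, its Mahler coefficients satisfy $|c_j|\le\delta_\nu^{-1}\,|\lfloor j/p^k\rfloor!|$.

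By \eqref{DR}, the operator $f(\theta)=\sum_jc_j\binom\theta j$ therefore has norm at most
\[ Cp^k\delta_\nu^{-1}\le Cp^{\nu}\min(1,\delta_\nu)^{-2}. \]
The function $(z-\alpha_{l,\nu})f(z)$ is the indicator of $a_l+p^\nu\Z_p$. The corresponding operator is $p^{-\nu}\sum_{\zeta\in\mu_{p^\nu}}\zeta^{-a_l}\zeta^*$, which fixes $e_{l,\nu}$. So
\[ e_{l,\nu}=f(\theta)(\theta-\alpha_{l,\nu})e_{l,\nu}. \]
The left-hand side has norm at least $C^{-\nu}$, while $(\theta-\alpha_{l,\nu})e_{l,\nu}$ is negligible. The claim follows.

We may thus assume that $\alpha_{l,\nu}\in a_l+p^\nu\Z_p$. The inequality in Definition \ref{adm}(ii) then follows from \eqref{far}.
\end{proof}

\section{Rigidity of limits of crystalline representations}\label{secrig}

\begin{thm}\label{rigid}
No point in the closure of $\bigcup_{a<b}Z_{a,b}$ in $\fX$ is thick.
\end{thm}

The proof occupies the rest of this section. Suppose that $y$ is such a point, with $H,\partial_1,\partial_2$ as in the definition of thickness. After a finite extension of $H$ we may lift $y$ to a chart. We now write $D$ and $M=\ad^0D$ for the specializations to $H$. By Lemma \ref{robba}, $D(I)$ satisfies the Robba condition. By continuity $\sigma(y)\in\Z_p$.

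Fix an interior point $r$ of $I$ and a scale as in Proposition \ref{normal}. Put
\[ \cA=\cA_r,\qquad\cA'=\cA_{r^{1/p}},\qquad\cF=\varinjlim_J\cO_H(F_J)^\natural, \]
where $J$ shrinks to $r$. The zeros of $t$ over $F_J$ are the points $\zeta-1$ with $\zeta$ of order $p^n$. Hence $\cF/t=\kappa\otimes\Q_p(\mu_{p^n})$. The restriction $\cF\to\cA$ is injective, by the logarithmic convexity of the norms on circles.

For $R\in\{\cF,\cA,\cA',\cF/t\}$, let $H^0(R)$ and $H^1(R)$ be the kernel and cokernel of $\gamma-1$ on $M\otimes R$. By \eqref{gammanabla}, $\Gamma$ acts through a finite quotient on the kernel and the cokernel of $\nabla$. The space $H^0(R)$ consists of the invariants of this kernel, and $H^1(R)$ of the coinvariants of this cokernel.

Let $\mathbf H$ be the 3-dimensional space obtained from $H^1(G,\ad^0V)$ by extending scalars to $\kappa$. The decomposition in Lemma \ref{split} survives the passage to $H$ and to the scale. We obtain an exact sequence
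\begin{equation}\label{les}
0\to H^0(\cF)\xrightarrow{\varphi-1}H^0(\cA')\to\mathbf H\to H^1(\cF)\xrightarrow{\varphi-1}H^1(\cA')\to0.
\end{equation}

\subsection{The three boundary components}

\begin{lemma}\label{local}
For $R\in\{\cA,\cA',\cF/t\}$ the pairing
\[ H^0(R)\times H^1(R)\to\kappa,\qquad(h,c)\mapsto\Res\bigl(\tr(hc)\,dt/t\bigr) \]
is perfect, where for $\cF/t$ we sum the residues at the zeros of $t$. Each of these spaces has dimension 1 or 3, and $\dim H^0(\cA)=\dim H^0(\cA')$.
\end{lemma}

\begin{proof}
Let $e$ be a basis of $D\otimes\cA$ with admissible matrix $\Lambda$. The basis $\varphi(e)\,(\varphi(X)/X^p)^{-\Lambda}$ of $D\otimes\cA'$ has matrix $p\Lambda$. By Lemma \ref{const}, on both circles the kernel of $\nabla$ on $M$ is the centralizer $\mathfrak z$ of $\Lambda$ in $\mathfrak{sl}_2(\kappa)$, and the residue pairing with the cokernel is perfect. This pairing is $\Gamma$-invariant, which gives the duality. The map induced by $\varphi$ between the two kernels is injective, hence is a $\Gamma$-equivariant isomorphism.

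The $\gamma$-semilinear map $e\mapsto e\,(\gamma(X)/\chi(\gamma)X)^\Lambda$ is horizontal and acts trivially on $\mathfrak z$. The action of $\gamma$ differs from it by a horizontal linear automorphism, that is, by a matrix in $\GL_2(\kappa)$ commuting with $\Lambda$. So $H^0(\cA)$ is the common centralizer in $\mathfrak{sl}_2(\kappa)$ of two commuting matrices. It has dimension 1 or 3.

For $\cF/t$ the duality is clear. After extending scalars, $M/t$ is induced from the stabilizer in $\Gamma$ of one zero of $t$. That stabilizer is procyclic and acts on $\mathfrak{sl}_2$ by conjugation, so its invariants have dimension 1 or 3.
\end{proof}

Put $w=\dim H^0(\cA)$, $w_0=\dim H^0(\cF/t)$ and $g=\dim H^0(\cF)$. We have $g\le w$, and \eqref{les} gives $\dim H^1(\cF)=3+g$.

\begin{lemma}\label{runge}
The cokernel of the restriction map
\[ \mathrm{res}\colon H^1(\cF)\to H^1(\cA)\oplus H^1(\cA')\oplus H^1(\cF/t) \]
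has dimension at most $g$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, a linear form on the cokernel is a triple of invariants $(h,h',h_0)$ such that
\begin{equation}\label{resid}
\Res_{\cA'}\tr(h'c)\frac{dt}t-\Res_{\cA}\tr(hc)\frac{dt}t=\Res_{t=0}\tr(h_0c)\frac{dt}t\qquad\text{for all }c\in M\otimes\cF.
\end{equation}
We show that such a triple is the restriction of an element of $H^0(\cF)$.

The module $M$ is free on a closed annulus over $H$. Fix a basis, and let $f=\sum f_jX^j$ and $f'=\sum f'_jX^j$ be corresponding coordinates of $h$ and $h'$. Take for $c$ the dual basis vector multiplied by $t(1+X)X^{-j-1}$. At the exact scale, \eqref{resid} gives $f_j=f'_j$.

At an asymptotic scale we may let $j$ depend on $\nu$, provided that $j=O(\nu)$. So for every $A>0$, the differences $f_j-f'_j$ are negligible uniformly in $j\in[-A\nu,A\nu]$. Put
\[ \tilde f=\sum_{j<0}f_jX^j+\sum_{j\ge0}f'_jX^j\in\cF. \]
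Near the inner circle, the terms of $\tilde f-f$ with $j>A\nu$ have norm at most $C^\nu\vartheta^{A\nu}$, with $\vartheta<1$ and $C$ independent of $A$. As $A$ is arbitrary, $\tilde f=f$ in $\cA$. In the same way $\tilde f=f'$ in $\cA'$.

At either scale, $h$ and $h'$ are therefore the restrictions of a section $\tilde h\in M\otimes\cF$. It is invariant because $\cF\to\cA$ is injective. The residue theorem and \eqref{resid} show that its image modulo $t$ is $h_0$.
\end{proof}

Let $\mathbf Z\subset\mathbf H$ be the preimage of the kernel of $\mathrm{res}$. By \eqref{les} and Lemma \ref{runge},
\begin{equation}\label{count}
\dim\mathbf Z\le(w-g)+(3+g)-(2w+w_0-g)=3+g-w-w_0.
\end{equation}

\subsection{The classes of the two derivations}
Let $\xi_1,\xi_2\in\mathbf H$ be the Kodaira--Spencer classes of $\partial_1,\partial_2$. They are linearly independent, since the Kodaira--Spencer map is an isomorphism.

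Let $N$ be the matrix of $\nabla$ in a basis of $D\otimes\cF$, and let $c_k$ be the traceless part of $\partial_kN$. A change of basis alters $c_k$ by an element of the image of $\nabla$. The image of $\xi_k$ in $H^1(\cF)$ is $\pm\log\chi(\gamma)$ times the class of $c_k$. To see this, apply \eqref{gammanabla} to a power of $\gamma$ acting on the first order deformation, and pass to coinvariants.

\begin{lemma}\label{exact}
Each $c_k$ lies in the image of $\nabla$ over $\cA$, over $\cA'$ and over $\cF/t$. In particular $\xi_1,\xi_2\in\mathbf Z$.
\end{lemma}

\begin{proof}
Over $\cA$ and $\cA'$ we use a basis with admissible matrix, which is killed by $\partial_k$. Modulo $t$ the operator $\nabla$ is the Sen operator. It has trace 0 and discriminant $\sigma(y)\in\Z_p$. In rational canonical form its matrix has entries in $\Q_p$, so it is again killed by $\partial_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
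Lemma \ref{exact} gives $\dim\mathbf Z\ge2$. Since $g\le w$, the bound \eqref{count} forces $g=w$ and $w_0=1$.

For $h_1,h_2\in H^0(\cF)$ the function $\tr(h_1h_2)$ is horizontal, hence constant. If $g=3$ this form is nondegenerate on $H^0(\cF)\cong\mathfrak{sl}_2(\kappa)$. Then $H^0(\cF)$ injects into $H^0(\cF/t)$, contradicting $w_0=1$. So $g=w=1$, and by \eqref{les} the classes of $c_1$ and $c_2$ are independent in $H^1(\cF)$. Let $h$ generate $H^0(\cF)$. We distinguish two cases.

Suppose first that $\tr(h^2)\ne0$. Then
\[ c_k=\frac{\tr(hc_k)}{\tr(h^2)}\,h+\frac{[h,[h,c_k]]}{2\tr(h^2)}. \]
Applying $\partial_k$ to the equation $\nabla h=0$ gives $[h,c_k]=\nabla(\partial_kh)$. So the second term lies in the image of $\nabla$. By Lemma \ref{exact}, the form $\tr(hc_k)\,dt/t$ has residue 0 on the inner circle and at each zero of $t$. It is therefore regular, and it has a primitive in $\cF$ by termwise integration, as in Lemma \ref{const}. So the first term also lies in the image of $\nabla$. Hence the class of $c_k$ is zero, a contradiction.

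Suppose now that $\tr(h^2)=0$, so that $h$ is nilpotent. The matrix $\Lambda$ commutes with a nonzero nilpotent matrix, so the scale is exact and $\kappa=H$. Choose a basis of $D\otimes\cF$ whose first vector spans the kernel of $h$. Then $h=fE_{12}$, where $E_{12}$ is the elementary matrix.

Since $h$ is horizontal, $f$ can only vanish at the zeros of $t$. It vanishes there to a common order $j$, because $\Gamma$ permutes these zeros transitively. After rescaling the basis we have $f=t^j$. The matrix $N$ is upper triangular, and $\nabla h=0$ says that its diagonal entries differ by the integer $j$. Therefore $c_1$ and $c_2$ lie in $\mathfrak n=\cF E_{12}$.

As a $\Gamma$-module, $\mathfrak n$ is isomorphic to $t^{-j}\cF$. A form in $t^{-j}\cF\,dt/t$ has a primitive in $t^{-j}\cF$ exactly when its residues on the inner circle and at the zeros of $t$ all vanish. Taking coinvariants, we find that the cokernel $H^1(\mathfrak n)$ of $\gamma-1$ on $\mathfrak n$ has dimension 2.

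Let $\mathfrak b\subset M\otimes\cF$ be the module of upper triangular matrices, so that $\mathfrak b/\mathfrak n\cong\cF$. Since $g=1$, the invariant $1\in\cF$ does not lift to an invariant of $\mathfrak b$. Its coboundary is then a nonzero element of $H^1(\mathfrak n)$ whose image in $H^1(\cF)$ is zero. So the image of $H^1(\mathfrak n)$ in $H^1(\cF)$ has dimension at most 1. It contains the classes of $c_1$ and $c_2$, which is again a contradiction.
\end{proof}

\section{Approximation in bounded weight}\label{secmain}

We now prove Theorem \ref{main}. Suppose that it fails. For every $i$, choose a crystalline specialization $\rho_i$ of $\rho_U$ that is not congruent modulo $p^m$ to any crystalline representation with weights in $[0,i]$. The sequence defines a specialization $\rho_\infty\colon G\to\GL_2(\Omega)$ of $\rho_U$.

It is enough to find a finite interval such that, for most $i$, the representation $\rho_i$ is congruent modulo $p^m$ to a crystalline representation with weights in that interval. A twist by a fixed power of $\chi^{(p-1)p^m}$ then makes the weights nonnegative, and we reach a contradiction.

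\subsection{Irreducible limits}
Suppose that $\rho_\infty$ is irreducible. Let $a_i\le b_i$ be the weights of $\rho_i$. If $b_i-a_i$ is bounded for most $i$, it suffices to twist each $\rho_i$ by a suitable power of $\chi^{(p-1)p^m}$. So we may assume that $b_i-a_i\to\infty$.

After extending scalars and passing to a connected component, we may assume that $\rho_U$ has constant residual pseudorepresentation \cite[Section 3]{Che}. Define $\psi$ and $\fX$ accordingly. The character $\psi^{-1}\det\rho_U$ has pro-$p$ image, so it has a square root with pro-$p$ image. At the $i$-th point this square root is $\langle\chi\rangle^{(a_i+b_i)/2}\lambda_i$, with $\lambda_i$ unramified.

Twisting by its inverse gives, for most $i$, a point $x_i$ of the curve $Z_i=Z_{a_i,b_i}$. Since $U$ is compact and $\rho_\infty$ is irreducible, these points have a limit $x\in\fX$.

We check the hypotheses of Proposition \ref{rouche}. No point of $\cC$ is thick, by Theorem \ref{rigid}. Let $U_0$ be a connected affinoid neighborhood of $x$ and let $k=\lim(b_i-a_i)\in\Z_p$. The function $\sigma$ takes infinitely many values at the $x_i$, so it is not constant on the smooth threefold $U_0$. Hence $S=\{\sigma=k^2\}$ has dimension at most 2, and it contains $\cC\cap U_0$.

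Let $\epsilon>0$. Choose an index $j$ as in Proposition \ref{rouche} for which, in addition, $\lim_i|a_i+b_i-a_j-b_j|\le\epsilon$. We obtain points $x'_i\in Z_j(\Qp)$, and we put
\[ \rho'_i=V_{x'_i}\otimes\langle\chi\rangle^{(a_j+b_j)/2}\lambda_i. \]
These representations are crystalline with the fixed weights $a_j,b_j$. For most $i$ they satisfy $|\tr\rho'_i-\tr\rho_i|\le2\epsilon$ on $G$.

Some four elements of $G$ are sent by $\rho_\infty$ to a basis of $M_2(\Omega)$. So Lemma \ref{traces} applies to most $\rho_i$, with a constant $R$ independent of $i$ and $\epsilon$. If $\epsilon$ is small enough, a conjugate of $\rho'_i$ is integral and congruent to $\rho_i$ modulo $p^m$, as required.

\subsection{Reducible limits}
Suppose that $\rho_\infty$ has a stable line. Represent this line by a sequence of lines in $\Qp^2$. After conjugating each $\rho_i$ in $\GL_2(\Zp)$, we may assume that $\rho_\infty$ is upper triangular.

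By Lemma \ref{chars}, and by considering the determinant, both diagonal characters of $\rho_\infty$ are limits of powers of $\chi$ on $\Z_p^\times$. Recall that $G$ is topologically finitely generated. It follows that there are fixed integers $k_1\ge k_2+2$ such that, for most $i$,
\[ \rho_i\equiv\chi^{k_2}\lambda_i\otimes\begin{pmatrix}\delta_i&\beta_i\\0&1\end{pmatrix}\pmod{p^{2m}},\qquad\delta_i=\chi^{k_1-k_2}\lambda'_i, \]
with $\lambda_i,\lambda'_i$ unramified. Fix such an $i$ and drop it from the notation. Let $\cO$ be the ring of integers of a finite extension $L$ of $\Q_p$ containing all the coefficients.

An extension of the trivial character by a crystalline character of weight at least 2 is crystalline \cite[Section 3]{BK}. It therefore suffices to lift the class of $\beta$ modulo $p^m$ to $H^1(G,\cO(\delta'))$, for some crystalline character $\delta'\equiv\delta\pmod{p^m}$ whose weight is at least 2 and is bounded independently of $i$.

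If $\delta\not\equiv\chi\pmod{p^m}$, then $H^2(G,\cO(\delta))$ is killed by $p^m$, by Tate duality. The obstruction to lifting $\beta$ modulo $p^m$ is $p^m$ times the obstruction to lifting $\beta$ modulo $p^{2m}$. So it vanishes, and we take $\delta'=\delta$.

If $\delta\equiv\chi\pmod{p^m}$, then Tate duality turns $\beta$ into a linear form on $\mathrm{Hom}(G,\cO/p^m)$. We identify this group with $(\cO/p^m)^2$ by evaluating at $1+p$ and at $p$. Choose a primitive vector $(u,v)\in\cO^2$ whose reduction lies in the kernel of the form, with $|u|\ge|p^m|$. Put
\[ k=(p-1)p^{2m},\qquad\alpha=u^{-1}\bigl((1+p)^{-k}-1\bigr)\in p^{m+1}\cO. \]
Let $\varepsilon$ be the character that equals $\chi^{-k}$ on $\Z_p^\times$ and satisfies $\varepsilon(p)=1+\alpha v$. Then $\delta'=\chi\varepsilon^{-1}$ is crystalline of weight $k+1$ and is congruent to $\delta$ modulo $p^m$.

We have $H^0(G,(L/\cO)(\varepsilon))=\alpha^{-1}\cO/\cO$. By duality, the obstruction in $H^2(G,\cO(\delta'))$ therefore vanishes exactly when $\beta$ is orthogonal to the cocycle $(\varepsilon-1)/\alpha$ modulo $p^m$. This cocycle is the homomorphism $(u,v)$, so $\beta$ lifts. This completes the proof of Theorem \ref{main}.\qed

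\end{document}
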